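\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newenvironment{poc}{\begin{proof}[Proof of claim]}{\end{proof}}

\title{Sumsets and additive energy of sparse sets of primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we show that every set $A$ of $\alpha\pi(N)\geq 2$ primes up to $N$ satisfies $|A+A|\gg |A|\log|A|/\log\log(16/\alpha)$, and we prove the corresponding bound on its additive energy. This determines the order of magnitude of the smallest possible sumset whenever $|A|\geq N^{\eps}$. The bound is due to Ramar\'e and Ruzsa for fixed $\alpha$, and was previously known for $\alpha\geq(\log N)^{-1/2+o(1)}$. We also treat sets sifted by any sieve of bounded dimension, and give constructions showing that in this generality our estimate is sharp for sets of every size. The main new ingredient is an equidistribution theorem for iterated sumsets, which comes from the larger sieve.
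\end{abstract}

\maketitle

\section{Introduction}

An upper bound sieve shows that the primes occupy only a small proportion of any long interval. From the viewpoint of additive combinatorics, an interval is just one example of a set that is nearly closed under addition. It is natural to expect the sieve to have the same effect on all such sets, however thinly they are spread among the integers. This leads to the following question:
\medskip
\begin{center}
If $A$ is a set of $n$ primes in $[N]$, how small can $A+A$ be?
\end{center}
\medskip
The answer has to involve $N$ as well as $n$, since the primes contain arbitrarily long arithmetic progressions \cite{GT}.

To describe what is known, we need some notation. For a finite set $A$ of integers, let $r_A(t)=|A\cap(A+t)|$, and let $E(A)=\sum_t r_A(t)^2$ be the additive energy of $A$. By Cauchy--Schwarz, $|A\pm A|\geq |A|^4/E(A)$. When $A$ is a set of primes in $[N]$, we write $\alpha=|A|/\pi(N)$ for its relative density.

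Ramar\'e and Ruzsa \cite{RR} answered the question for dense sets. They showed that for fixed $\alpha$ and large $N$,
\begin{equation}\label{eq:RR}
|A+A|\gg \frac{\alpha N}{\log\log(16/\alpha)},
\end{equation}
which is best possible, and they treated more general sifted sequences as well. A different approach, with a weaker bound, was given by Chipeniuk and Hamel \cite{CH}. Matom\"aki \cite{Ma} found the asymptotically optimal constant in the density version of \eqref{eq:RR}, and Ramana and Ramar\'e \cite{RaRa} proved the matching bound on $E(A)$.

Much less is known when $\alpha$ is allowed to decay with $N$. Cui, Li, and Xue \cite{CLX} obtained the weaker estimate $|A+A|\gg_C\alpha N/\log\log N$ for $\alpha\geq(\log N)^{-C}$. More recently, Zhao \cite{Zh} proved \eqref{eq:RR} for $\alpha\gg(\log N)^{-1/2}\log\log N$, and proved $|A+A|\gg\alpha N/\log(2/\alpha)$ for all smaller $\alpha$. For $|A|\leq N^{1-\eps}$, the latter bound has the same order as the trivial one. In that range a direct appeal to quasi-polynomial Freiman-type theorems, such as that of Sanders \cite{Sa}, gives a lower bound on $|A+A|/|A|$ which is smaller than every fixed power of $\log N$.

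In this paper, we prove \eqref{eq:RR} for all sets of size at least $N^{\eps}$. Section~\ref{sec:main} contains our results on primes, and Section~\ref{sec:ext} contains the more general theorems from which they follow.

\subsection{Main results}\label{sec:main}
Our first theorem makes no assumption on the density of $A$.

\begin{theorem}\label{thm:main}
Let $N\geq16$, and let $A\subseteq[N]$ be a set of primes with $|A|=\alpha\pi(N)\geq2$. Then
\[
E(A)\ll |A|^3\,\frac{\log\log(16/\alpha)}{\log|A|},
\qquad\text{and hence}\qquad
|A\pm A|\gg\frac{|A|\log|A|}{\log\log(16/\alpha)}.
\]
The implied constants are absolute.
\end{theorem}

Together with a construction in Section~\ref{sec:sharpprimes}, this answers the question above for all sets of polynomial size.

\begin{corollary}\label{cor:order}
Let $\eps>0$ and $N\geq 16$. Suppose $n$ is an integer with $N^{\eps}\leq n\leq\pi(N)$, and put $\alpha=n/\pi(N)$. Then the minimum of $|A+A|$ over all sets $A$ of $n$ primes in $[N]$ is $\asymp_\eps\alpha N/\log\log(16/\alpha)$.
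\end{corollary}

When $|A|=N^{o(1)}$, we do not know whether Theorem~\ref{thm:main} is sharp for primes in $[N]$. However, it is the best bound that follows from the omission of one residue class modulo each prime; see Section~\ref{sec:sharpsieve}.

Behind Theorem~\ref{thm:main} is a statement about individual differences. The classical sieve bound for prime pairs says that, for each $0<t\leq N$, the proportion of primes $p\leq N$ with $p+t$ prime is $O(\log\log N/\log N)$. The next theorem shows that a bound of this shape holds relative to an {\it arbitrary} set of primes, apart from a small set of differences.

\begin{theorem}\label{thm:pairs}
There is an absolute constant $C$ with the following property. Let $N\geq 16$, let $A$ be a set of at least two primes in an interval of length $N$, and put $M=\log|A|/\log\log N$. Then $r_A(t)\leq C|A|/M$ for all but at most $|A|\exp(-\frac12M^{1/60})$ integers $t$.
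\end{theorem}

In particular, only one of the two summands needs to consist of primes.

\begin{corollary}\label{cor:two}
Let $A$, $N$, and $M$ be as in Theorem~\ref{thm:pairs}.
\begin{enumerate}
\item If $B$ is any finite set of integers with $|B|\geq|A|\exp(-\frac14M^{1/60})$, then $|A+B|\gg M|A|$.
\item If $|A+A|\leq K|A|$, then $|A|\leq(\log N)^{O(K)}$.
\end{enumerate}
\end{corollary}

Part (2) can be compared with the elementary fact that an arithmetic progression of primes in $[N]$ has length $O(\log N)$.

\subsection{Other extensions}\label{sec:ext}
Let $\kappa$ be a positive integer. By a \emph{sieve of dimension at most $\kappa$} we mean a family $\Omega=(\Omega_p)_p$ of sets $\Omega_p\subseteq\Z_p=\Z/p\Z$ with $|\Omega_p|\leq\min(\kappa,p-1)$. We say that a set of integers \emph{avoids $\Omega$ up to $z$} if, for each prime $p\leq z$, none of its elements lies in $\Omega_p$ modulo $p$. We write
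\[
\rho(w,z)=\prod_{w<p\leq z}\bigg(1-\frac{|\Omega_p|}{p}\bigg),
\]
where an empty product is $1$.

\begin{theorem}\label{thm:energy}
Let $\Omega$ be a sieve of dimension at most $\kappa$, and let $N\geq16$. Suppose $A$ is a set of $n\geq2$ integers in an interval of length $N$, and $A$ avoids $\Omega$ up to $n$. Put $\beta=\min\{1,n/(N\rho(1,n))\}$. Then
\[
E(A)\ll_\kappa n^3\,\rho\big(\log(16/\beta),n\big).
\]
\end{theorem}

This is sharp for every $\Omega$, $n$, and $N$ with $\beta\leq1/4$. As examples, with $M$ as before, every set of twin primes in $[N]$ has $|A+A|\gg M^2|A|$, and every set of sums of two coprime squares in $[N]$ has $|A+A|\gg M^{1/2}|A|$. The general form of Theorem~\ref{thm:pairs} is as follows.

\begin{theorem}\label{thm:popular}
Let $\Omega$, $A$, $n$, and $N$ be as in Theorem~\ref{thm:energy}, and put $M=\log n/\log\log N$. Suppose $3\leq D\leq3\exp(M^{1/60})$, and let $w=\log(DN/n)+\log\log N$. Then
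\[
\#\{t: r_A(t)>C_1\rho(w,n)n\}\leq n/D,
\]
where $C_1$ depends only on $\kappa$.
\end{theorem}

The difficulty with a sparse set $A$ is that the interval $[N]$ is no longer a useful place to run the sieve. We run it instead on a set of almost-periods attached to $A$. About this set we know little, except that it contains $kT-kT$ for a large set $T$ and a large integer $k$. The next theorem shows that this is enough.

\begin{theorem}\label{thm:equi}
Let $N\geq16$, $J\geq2$, and $k\geq144J^3\log N$ be integers, and let $T$ be a set of at least $4$ integers in an interval of length $N$. Then there are a positive integer $g\leq4N/|T|$ and a symmetric probability measure $\nu$ on $kT-kT$ with the following property. For every set $\cD$ of positive integers that are at most $|T|/2$ and coprime to $g$,
\[
\sum_{d\in\cD}\max_{a}\bigg|\nu(a+d\Z)-\frac1d\bigg|\leq\frac3J\Big(1+\max_{1\leq x\leq N}\#\{d\in\cD:d\mid x\}\Big).
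\]
\end{theorem}

Thus an iterated sumset of any set $T$ has level of distribution comparable to $|T|$. The proof uses the counting argument of Gallagher's larger sieve \cite{Ga}. Croot, Mao, and Yip \cite{CMY} played the larger sieve against the growth of iterated sumsets to prove inverse theorems. We make such a comparison on the Fourier side, using level sets in the manner of Hal\'asz \cite{Ha}. To find the almost-periods, we use dependent random choice in the form introduced by Kelley and Meka \cite{KM}, the sampling method of Croot and Sisask \cite{CS}, and the Bogolyubov--Ruzsa lemma of Sanders \cite{Sa}. These tools incur quasi-polynomial losses, but only in $|T|$, and the sieve depends on $|T|$ only through logarithms.

Theorem~\ref{thm:equi} also gives a Brun--Titchmarsh inequality for generalized arithmetic progressions. Recall that a \emph{generalized arithmetic progression (GAP) of rank $r$} is a set $\{x_0+\sum_{i=1}^r l_ix_i:0\leq l_i\leq L_i\}$, with all parameters integral. It is \emph{proper} if it has $\prod_i(L_i+1)$ elements.

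\begin{theorem}\label{thm:GAP}
There is an absolute constant $c>0$ with the following property. Let $N\geq16$, let $P$ be a proper GAP of rank $r\geq 1$ in an interval of length $N$, and put $M=\log|P|/\log\log N$. If $M\geq2$ and $r\leq cM/\log M$, then $P$ contains $O(|P|/M)$ primes.
\end{theorem}

Here the implied constant does not depend on $r$, whereas sieving along the longest side of $P$ only gives $O(r|P|/M)$.

\subsection{Future directions and questions}
We mention three problems that our methods leave open.
\begin{enumerate}
\item For $n=N^{o(1)}$, the least doubling constant of a set of $n$ primes in $[N]$ lies between constant multiples of $\log n/\log\log N$ and $\log N/\log\log N$. Which is closer to the truth when $n$ exceeds every fixed power of $\log N$?
\item When $|A|\geq N^\eps$, can the number of exceptions in Theorem~\ref{thm:pairs} be reduced to $|A|^{1-c}$ for some $c=c(\eps)>0$?
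\item What is the best constant in \eqref{eq:RR} when $\alpha\to0$ and $\alpha=N^{-o(1)}$?
\end{enumerate}

\medskip
\textbf{Notation.} The letter $p$ is reserved for primes, and $\omega(d)$ is the number of distinct prime factors of $d$. We write $[N]=\{1,\ldots,N\}$, and an interval of length $N$ is a set of $N$ consecutive integers. The $k$-fold sumset of $T$ is $kT$. We write $\mu_A$ for the uniform probability measure on $A$, and $e(\theta)=e^{2\pi i\theta}$. Norms and convolutions are taken with respect to counting measure. Whenever a sieve of dimension at most $\kappa$ is present, implied constants may depend on $\kappa$.

\textbf{Organization of the paper.} Section~\ref{sec:prelim} collects the tools that we need, and Section~\ref{sec:sharp} discusses sharpness. We prove Theorems~\ref{thm:equi} and~\ref{thm:GAP} in Section~\ref{sec:equi}, Theorem~\ref{thm:popular} in Section~\ref{sec:popular}, and Theorem~\ref{thm:energy} in Section~\ref{sec:energy}. The results of Section~\ref{sec:main} are deduced in Section~\ref{sec:primes}.

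\section{Preliminaries}\label{sec:prelim}

We start with some estimates for $\rho$.

\begin{lemma}\label{lem:rho}
Let $\Omega$ be a sieve of dimension at most $\kappa$.
\begin{enumerate}
\item If $1\leq u\leq v$, then $\rho(u,v)\gg(\log 2u/\log 2v)^\kappa$.
\item If $w,z\geq2$ and $C\geq1$, then $\rho(w^C,z^{1/C})\ll_C\rho(w,z)$.
\item Let $N\geq16$, $2\leq n\leq N$, $M=\log n/\log\log N$, and $w\geq\log(3N/n)+\log\log N$. Then $\log n/\log w\ll(1+M)^2$ and $\rho(w,n)\gg(1+M)^{-2\kappa}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) follows from Mertens' theorem. Part (2) follows by applying (1) to the ranges $(w,w^C]$ and $(z^{1/C},z]$. In (3), note that $w>2$. If $n\leq\sqrt N$, then $\log w\gg\log\log N$, so $\log n/\log w\ll M$. Otherwise $\log n/\log w\ll\log N\ll M^2$. The bound on $\rho(w,n)$ now follows from (1).
\end{proof}

We will use Selberg's weights (see \cite[Chapter 7]{FI}) on a slightly unusual support, so we recall the short verification.

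\begin{lemma}[Selberg]\label{lem:selberg}
Let $\cD$ be a finite nonempty set of squarefree positive integers which is closed under taking divisors. Let $\delta$ and $\gamma$ be multiplicative functions with $0<\delta(p)<1$ and $\gamma(p)=\delta(p)/(1-\delta(p))$ for $p\in\cD$, and put $G=\sum_{d\in\cD}\gamma(d)$. Then there are real numbers $\lambda_d$ with $\lambda_1=1$ and $|\lambda_d|\leq1$ such that
\[
\sum_{d,d'\in\cD}\lambda_d\lambda_{d'}\,\delta([d,d'])=1/G.
\]
\end{lemma}
\begin{proof}
Take $\lambda_d=(-1)^{\omega(d)}(G\delta(d))^{-1}\sum_{m\in\cD,\,d\mid m}\gamma(m)$. Since $\gamma(d)/\delta(d)=\sum_{f\mid d}\gamma(f)$ and $\cD$ is closed under divisors, we have $|\lambda_d|\leq1$. The quadratic form equals $\sum_{m\in\cD}\xi_m^2/\gamma(m)$, where $\xi_m=\sum_{d\in\cD,\,m\mid d}\lambda_d\delta(d)$. By M\"obius inversion, $\xi_m=(-1)^{\omega(m)}\gamma(m)/G$.
\end{proof}

Next, we record the Marcinkiewicz--Zygmund inequality, in the form used in \cite{CLS}.

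\begin{lemma}\label{lem:MZ}
Let $X_1,\ldots,X_m$ be independent and identically distributed bounded real random variables with mean zero, and let $s\geq2$. Then $\E|\frac1m\sum_iX_i|^s\leq(Cs/m)^{s/2}\,\E|X_1|^s$, where $C$ is an absolute constant.
\end{lemma}

Finally, we need two results from additive combinatorics. The second is a slightly weakened form of \cite[Theorem 1.1]{Sa}.

\begin{theorem}[{Balog--Szemer\'edi--Gowers, see \cite[Section 2.5]{TV}}]\label{thm:BSG}
Let $L\geq2$, and let $B\subseteq\Z$ be a finite nonempty set with $E(B)\geq|B|^3/L$. Then there is $V\subseteq B$ with $|V|\geq L^{-O(1)}|B|$ and $|V+V|\leq L^{O(1)}|V|$.
\end{theorem}

\begin{theorem}[Sanders]\label{thm:sanders}
Let $L\geq3$, and let $X\subseteq\Z$ be a finite nonempty set with $|X+X|\leq L|X|$. Then $2X-2X$ contains a GAP of rank $O(\log^7L)$ and size at least $\exp(-O(\log^7L))|X|$.
\end{theorem}

\section{Two remarks concerning sharpness}\label{sec:sharp}

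Both constructions in this section use the standard device of passing to a progression whose step size is a primorial, that is, the product of all primes up to some point.

\subsection{Theorem~\ref{thm:main} is sharp when $|A|\geq N^\eps$}\label{sec:sharpprimes}\

Let $2\leq n\leq\pi(N)$ and $\alpha=n/\pi(N)$. We find a set $A$ of $n$ primes in $[N]$ with
\begin{equation}\label{eq:upper}
|A+A|\ll\frac{\alpha N}{\log\log(16/\alpha)}.
\end{equation}
Since $|A+A|\leq 2N$ always holds, we may assume that $\alpha$ is small, and hence that $N$ is large. Let $q$ be the largest primorial not exceeding $\alpha^{-1/2}$, so that $q/\varphi(q)\asymp\log\log(16/\alpha)$. Put $L=\lceil 8n(\varphi(q)/q)\log N\rceil$. Then $qL\ll\alpha^{1/2}N$, so $qL\leq N$.

The integers in $[N]$ coprime to $q$ can be covered by at most $2\varphi(q)N/(qL)$ progressions with step size $q$ and length $L$. Together these contain at least $N/(2\log N)$ primes in $[N]$, so one of them contains at least $n$. Taking $A$ to be $n$ of these primes gives $|A+A|<2L$, which is \eqref{eq:upper}.

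\subsection{Theorem~\ref{thm:energy} is sharp for every sieve}\label{sec:sharpsieve}\

Fix $\Omega$, $n$, and $N$ with $\beta\leq1/4$. Let $q$ be the largest primorial not exceeding $1/(2\beta)$, and let $y$ be its largest prime factor. Then $y\asymp\log(16/\beta)$. Put $L=\lceil n/\rho(y,n)\rceil$, so that $L\leq2\beta N$ and $qL\leq N$.

Choose $x$ modulo $\prod_{p\leq\max(y,n)}p$ uniformly at random, subject to avoiding $\Omega$ up to $y$. The expected number of terms of $\{x+qj:0\leq j<L\}$ that avoid $\Omega$ up to $n$ is $L\rho(y,n)\geq n$. Thus, for some $x$, we can select a set $A$ of $n$ such terms. By Lemma~\ref{lem:rho}(2),
\[
|A\pm A|<2L\ll\frac{n}{\rho(\log(16/\beta),n)},
\]
and so $E(A)\gg n^3\rho(\log(16/\beta),n)$.

Now take $\Omega_p=\{0\}$ for all $p$. The resulting set $A$ is admissible, so the prime tuples conjecture predicts that some translate of it consists of primes. If $K\geq1$ and $n=\lfloor(\log N)^K\rfloor\leq\sqrt N$, then $|A+A|\ll K|A|$. Under that conjecture, the exponent in Corollary~\ref{cor:two}(2) therefore has the right order.

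\section{Iterated sumsets: Proof of Theorems~\ref{thm:equi} and~\ref{thm:GAP}}\label{sec:equi}

In this section, we prove Theorem~\ref{thm:equi}, convert it into an upper bound sieve, and then apply this sieve to GAPs.

\begin{proof}[Proof of Theorem~\ref{thm:equi}]
Let $\ell=4\log N$. We first remove the congruence obstructions. Start with $U=T$. Whenever some class $a$ modulo some $m\geq2$ contains more than $(1-1/\ell)|U|$ elements of $U$, replace $U$ by $\{u:a+mu\in U\}$. After $j$ steps, $U$ has diameter less than $N/2^j$ and size at least $(1-j/\ell)|T|$. These are incompatible for $j=\lceil\log_2N\rceil\leq\ell/2$, so the process stops earlier. We obtain a set $U$ with $|U|\geq|T|/2\geq 2$, and integers $a_0$ and $g\geq1$ with $\{a_0+gu:u\in U\}\subseteq T$. Since $g(|U|-1)<N$, we have $g\leq4N/|T|$.

Let $Z$ be the difference of two independent uniformly random elements of $U$. By the stopping rule,
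\begin{equation}\label{eq:spread}
\Prob(m\mid Z)\leq1-1/\ell\qquad\text{for all }m\geq2.
\end{equation}
Let $\nu$ be the distribution of $g(Z_1+\cdots+Z_k)$, where the $Z_i$ are independent copies of $Z$. It is symmetric and supported on $kT-kT$.

Fix $d\geq 1$. For $b\in\Z_d$, put $\phi(b)=\E\,e(bZ/d)\in[0,1]$, and let
\[
S_d=\sum_{b\in\Z_d}\phi(b)=d\,\Prob(d\mid Z).
\]

\begin{claim}\label{claim:level}
We have $\sum_{b\neq0}\phi(b)^k\leq3S_d/J$.
\end{claim}
\begin{poc}
Let $\eta=1/(36\ell J^2)$ and $\Gamma=\{b:\phi(b)\geq1-\eta\}$. This set is symmetric and contains $0$. The function $(1-\phi(b))^{1/2}=(\frac12\E|1-e(bZ/d)|^2)^{1/2}$ is subadditive in $b$. Hence
\begin{equation}\label{eq:level}
\phi(b)\geq1-9J^2\eta=1-\frac1{4\ell}\qquad\text{for all }b\in(3J)\Gamma.
\end{equation}

Suppose that $\Gamma\neq\{0\}$. If $j\Gamma=(j+1)\Gamma$ for some $1\leq j<3J$, then $j\Gamma$ is a subgroup of $\Z_d$ of some order $m\geq2$. The average of $\phi$ over this subgroup is $\Prob(m\mid Z)$, so \eqref{eq:level} contradicts \eqref{eq:spread}. We can therefore choose $x_0=0$ and $x_i\in(3i)\Gamma\setminus(3i-1)\Gamma$ for $1\leq i<J$. The sets $x_i+\Gamma$ lie in $(3J)\Gamma$. They are pairwise disjoint, since if $x_i+\Gamma$ meets $x_{i'}+\Gamma$ with $i<i'$, then $x_{i'}\in(3i+2)\Gamma\subseteq(3i'-1)\Gamma$. By \eqref{eq:level}, it follows that $J|\Gamma|\leq|(3J)\Gamma|\leq2S_d$.

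Thus, in every case, the nonzero elements of $\Gamma$ contribute at most $2S_d/J$. For $b\notin\Gamma$ we have $\phi(b)^k\leq e^{-\eta(k-1)}\phi(b)\leq\phi(b)/J$, because $\eta k\geq J$. These terms contribute at most $S_d/J$.
\end{poc}

If $d$ is coprime to $g$, then Fourier inversion and Claim~\ref{claim:level} give
\[
\max_a\bigg|\nu(a+d\Z)-\frac1d\bigg|\leq\frac1d\sum_{b\neq0}\phi(b)^k\leq\frac3J\,\Prob(d\mid Z).
\]
We now sum over $d\in\cD$, as in the larger sieve. The event $Z=0$ contributes $|\cD|/|U|\leq1$ to $\sum_{d\in\cD}\Prob(d\mid Z)$. Outside this event we have $1\leq|Z|\leq N$, and the theorem follows.
\end{proof}

In the next proposition, we keep $k$ small by using only moduli with few prime factors.

\begin{prop}\label{prop:sieve}
Let $\Omega$ be a sieve of dimension at most $\kappa$, let $N\geq16$, and let $w,z\geq2$. There is a positive integer $k=k(\kappa,N,w,z)$ with
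\[
\log 2k\ll\log\Big(2+\frac{\log z}{\log w}\Big)\log\log N
\]
for which the following holds. Suppose $T$ lies in an interval of length $N$, $|T|\geq z$, and $\log(4N/|T|)\leq w$. Then there is a symmetric probability measure $\nu$ on $kT-kT$ such that $\nu(A+x)\ll\rho(w,z)$ for every $x\in\Z$ and every set $A$ that avoids $\Omega$ up to $z$.
\end{prop}
\begin{proof}
We may assume that $z$ is large in terms of $\kappa$, since otherwise $\rho(w,z)\gg1$. Put $\delta(p)=|\Omega_p|/p$. By Mertens' theorem, there is a positive integer $s\ll\log(2+\log z/\log w)$ with $\sum_{w<p\leq z}\kappa/p\leq s/4$. Set
\[
J=\lceil(12\kappa\log N)^{2s}\rceil,\qquad k=\lceil144J^3\log N\rceil,
\]
and let $g$ and $\nu$ be given by Theorem~\ref{thm:equi}.

Let $\cP$ be the set of primes $p\nmid g$ with $\max(w,2\kappa)<p\leq z^{1/(32\kappa)}$ and $\Omega_p\neq\emptyset$, and put $\Pi=\prod_{p\in\cP}(1-\delta(p))$. Since $\log g\leq w$, the integer $g$ has at most $2w$ prime factors, and those exceeding $w$ have reciprocal sum at most $2$. Using Lemma~\ref{lem:rho}(2) for the upper bound and $\delta(p)\leq1/2$ for the lower bound, we get
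\begin{equation}\label{eq:Pi}
e^{-s}\leq\Pi\ll\rho(w,z).
\end{equation}

Let $\cD$ be the set of squarefree $d\leq z^{1/4}$ with $\omega(d)\leq s$ whose prime factors all lie in $\cP$. Define $\gamma$, $G$, and $\lambda_d$ as in Lemma~\ref{lem:selberg}. To estimate $G$, form a random squarefree integer by including each $p\in\cP$ independently with probability $\delta(p)$. It takes the value $d$ with probability $\Pi\gamma(d)$. Its expected number of prime factors is at most $s/4$, and its expected logarithm is $\sum_{p\in\cP}\delta(p)\log p\leq\frac1{16}\log z$. By Markov's inequality, it lies in $\cD$ with probability at least $1/2$. Thus $1/G\leq2\Pi$.

For squarefree $m$, let $R_m$ be the set of integers $u$ such that $u-x$ lies in $\Omega_p$ modulo $p$ for all $p\mid m$. It is a union of $m\delta(m)\leq\kappa^{\omega(m)}$ classes modulo $m$, and we have $1_{A+x}\leq(\sum_{d\in\cD}\lambda_d1_{R_d})^2$. Let $\cD'=\{[d,d']:d,d'\in\cD\}$. Each $m\in\cD'$ is coprime to $g$, satisfies $m\leq z^{1/2}\leq|T|/2$ and $\omega(m)\leq2s$, and arises from at most $3^{2s}$ pairs $(d,d')$. Moreover, an integer in $[N]$ has at most $(1+\log_2N)^{2s}\leq(2\log N)^{2s}$ divisors in $\cD'$. Expanding the square and applying Theorem~\ref{thm:equi} to $\cD'$, we obtain
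\[
\nu(A+x)\leq\frac1G+(3\kappa)^{2s}\cdot\frac{6(2\log N)^{2s}}{J}\leq2\Pi+6\cdot4^{-s}.
\]
The proposition now follows from \eqref{eq:Pi}.
\end{proof}

Theorem~\ref{thm:GAP} is a quick consequence.

\begin{proof}[Proof of Theorem~\ref{thm:GAP}]
Take $\Omega_p=\{0\}$, $w=\log 4N$, and $z=|P|^{1/2}$, and let $k$ be as in Proposition~\ref{prop:sieve}. Then $\log(kr)\ll\log M\log\log N$, so $(kr)^r\leq|P|^{1/2}$ if $c$ is small enough. Cut the box $\prod_i[0,L_i]$ defining $P$ into $(kr)^r$ congruent boxes. One of them gives a set $T\subseteq P$ with $|T|\geq z$. Each element of $kT-kT$ has the form $\sum_il_ix_i$ with $|l_i|\leq L_i/r$. Since $P$ is proper, it follows that $|P+kT-kT|\leq(1+2/r)^r|P|\leq e^2|P|$.

Let $\nu$ be the measure given by the proposition, and let $A$ be the set of primes in $P$ that exceed $z$. Then
\[
|A|=\sum_{x\in P+kT-kT}\nu(A-x)\ll|P|\,\rho(w,z)\ll|P|/M.
\]
There are at most $z\ll|P|/M$ other primes in $P$.
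\end{proof}

\section{Popular differences: Proof of Theorem~\ref{thm:popular}}\label{sec:popular}

\subsection{Sieving on a set of almost-periods}
The following lemma is a version of the Croot--Sisask lemma \cite{CS} for measures, combined with Theorem~\ref{thm:sanders}.

\begin{lemma}\label{lem:periods}
Let $K\geq3$, and let $V\subseteq\Z$ be a finite nonempty set with $|V+V|\leq K|V|$. Let $\mu$ and $\mu'$ be probability measures on $\Z$, with $\mu$ supported on $V$, and let $h:\Z\to[0,1]$. Suppose that
\[
\|\mu\|_\infty,\ \|\mu'\|_\infty\leq K/|V|\qquad\text{and}\qquad\|h\|_1\leq K|V|,
\]
and put $F=\mu*\mu'*h$. Then for every positive integer $k$, there is a set $T\subseteq2V-2V$ with $|T|\geq(2k)^{-O(\log^{28}K)}|V|$ such that $kT-kT\subseteq4V-4V$ and
\begin{equation}\label{eq:period}
\sup_x|F(x+t)-F(x)|\leq1/\log K
\end{equation}
for all $t\in kT-kT$.
\end{lemma}
\begin{proof}
Write $\tau_af(x)=f(x-a)$. Let $s=2\lceil\log K\rceil$ and $\theta=1/(30\log K)$. Sample $a_1,\ldots,a_m$ independently from $\mu$. Applying Lemma~\ref{lem:MZ} at each point and summing, we get
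\[
\E\Big\|\frac1m\sum_{i=1}^m\tau_{a_i}h-\mu*h\Big\|_s^s\leq(Cs/m)^{s/2}(2\|h\|_s)^s.
\]
Take $m=\lceil8Cs/\theta^2\rceil\ll\log^3K$, and call a tuple in $V^m$ \emph{good} if the norm on the left is at most $\theta\|h\|_s$. The random tuple is good with probability at least $1/2$, so there are at least $\frac12(|V|/K)^m$ good tuples.

Adding $(v,\ldots,v)$ with $v\in V$ to a good tuple gives an element of $(V+V)^m$. By the pigeonhole principle, there is $(b_1,\ldots,b_m)$ such that
\[
X=\{v\in V:(b_1-v,\ldots,b_m-v)\text{ is good}\}
\]
has size at least $|V|/(2K^{2m})$. For each $v\in X$, the function $\tau_v(\mu*h)$ is within $\theta\|h\|_s$ of $\frac1m\sum_i\tau_{b_i}h$ in $\ell^s$. Hence $\|\tau_t(\mu*h)-\mu*h\|_s\leq8\theta\|h\|_s$ for all $t\in4X-4X$. For such $t$, H\"older's inequality gives
\[
\|\tau_tF-F\|_\infty\leq8\theta\|h\|_s\|\mu'\|_\infty^{1/s}\leq8\theta K^{2/s}\leq8e\theta\leq1/\log K.
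\]

Now $|X+X|\leq2K^{2m+1}|X|\leq\exp(O(\log^4K))|X|$. By Theorem~\ref{thm:sanders}, $2X-2X$ contains a GAP $P$ of rank $r\ll\log^{28}K$ and size at least $\exp(-O(\log^{28}K))|V|$. Cutting the box defining $P$ into $k^r$ congruent boxes, we find $T\subseteq P$ with $|T|\geq|P|/k^r$ and $kT-kT\subseteq P-P\subseteq4X-4X$.
\end{proof}

We now combine this with Proposition~\ref{prop:sieve}.

\begin{prop}\label{prop:smooth}
Let $\Omega$, $A$, $n$, $N$, and $M$ be as in Theorem~\ref{thm:popular}, with $M$ sufficiently large in terms of $\kappa$. Let $K$, $V$, and $F$ be as in Lemma~\ref{lem:periods}. Suppose that $V$ lies in an interval of length $N$, that $|V|\geq n/K$, and that $\log K\leq M^{1/29}$. Let $q\leq n^{1/4}$ be a positive integer, and put
\[
w_1=\log(qKN/n)+\log\log N.
\]
Then there is a symmetric probability measure $\nu$ on $q\Z\cap[-4N,4N]$ such that \eqref{eq:period} holds for all $t$ in its support, and $\nu(A+x)\ll\rho(w_1,n)$ for all $x\in\Z$.
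\end{prop}
\begin{proof}
Let $k=k(\kappa,N,w_1^{31},\sqrt n)$ be as in Proposition~\ref{prop:sieve}. By Lemma~\ref{lem:rho}(3), we have $\log 2k\ll\log M\log\log N$. Apply Lemma~\ref{lem:periods} with this $k$. Then pass to a subset $T$ lying in one interval of length $N$ and one class modulo $q$, at the cost of a factor of at most $4q$. We obtain $kT-kT\subseteq q\Z\cap[-4N,4N]$ and
\[
\log(n/|T|)\leq\log(4qK)+O(\log^{28}K\cdot\log M\cdot\log\log N).
\]
We use this inequality twice. First, the last term is $O(M^{-1/29}\log M\cdot\log n)$, so $|T|\geq\sqrt n$ when $M$ is large. Second, each of $\log K$, $\log M$, and $\log\log N$ is at most $w_1$, so $\log(4N/|T|)\ll w_1^{30}$. Since $w_1\geq\log M$ is large, this gives $\log(4N/|T|)\leq w_1^{31}$.

Proposition~\ref{prop:sieve} now provides a symmetric probability measure $\nu$ on $kT-kT$ with $\nu(A+x)\ll\rho(w_1^{31},\sqrt n)$. This is $\ll\rho(w_1,n)$ by Lemma~\ref{lem:rho}(2).
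\end{proof}

\subsection{Proof of Theorem~\ref{thm:popular}}
Write $r=r_A$ and $\eta=C_1\rho(w,n)$. No implied constant below depends on $C_1$. By Lemma~\ref{lem:rho}(3), we have $\eta\geq(1+M)^{-2\kappa}$ if $C_1$ is large. There is nothing to prove when $\eta\geq1$. So we may assume that $\eta<1$, and then, by the same lemma and by increasing $C_1$, that $M$ is large in terms of $\kappa$. Put $\Lambda=D/\eta\geq3$, and note that
\begin{equation}\label{eq:Lambda}
\log\Lambda\ll\min(M^{1/60},w).
\end{equation}
Suppose that $r(t)>\eta n$ for more than $n/D$ integers $t$. Let $S=\{t:r(t)\geq\eta n/2\}$. This set is symmetric, and $|S|\leq2n/\eta$.

\begin{claim}\label{claim:sift}
There is $B\subseteq A$ with $|B|\geq\exp(-O(\log^2\Lambda))n$ such that $b-b'\in S$ for at least three quarters of the pairs $(b,b')\in B^2$.
\end{claim}
\begin{poc}
Let $j=\lceil\log_2(16\Lambda)\rceil$ and $E_j=\sum_tr(t)^j$. By assumption, $E_j\geq\eta^jn^{j+1}/D$. On the other hand,
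\[
\sum_{t\notin S}r(t)^j\leq(\eta n/2)^{j-1}n^2\leq2^{1-j}\Lambda E_j\leq E_j/8.
\]
For $\mathbf s\in\Z^{j-1}$, let $A_{\mathbf s}=\{a\in A:a+s_i\in A\text{ for all }i\}$. Then $\sum_{\mathbf s}|A_{\mathbf s}|=n^j$, and $\sum_{\mathbf s}r_{A_{\mathbf s}}(t)=r(t)^j$ for each $t$. It follows that
\[
\sum_{\mathbf s}\bigg(|A_{\mathbf s}|^2-4\sum_{t\notin S}r_{A_{\mathbf s}}(t)-\frac{E_j}{4n^j}|A_{\mathbf s}|\bigg)\geq\frac{E_j}4>0.
\]
Let $B=A_{\mathbf s}$ for some $\mathbf s$ whose term is positive. Then fewer than a quarter of the pairs in $B^2$ have difference outside $S$, and $|B|>E_j/(4n^j)\geq\eta^jn/(4D)$.
\end{poc}

Let $B_1$ be the set of $b\in B$ such that $b-b'\in S$ for at least half of the $b'\in B$. By Claim~\ref{claim:sift}, $|B_1|\geq|B|/2$. Two applications of Cauchy--Schwarz give
\[
\frac{(|B_1||B|/2)^2}{|S|}\leq\sum_t|B_1\cap(B+t)|^2=\sum_tr_{B_1}(t)r_B(t)\leq E(B_1)^{1/2}|B|^{3/2}.
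\]
Hence $E(B_1)\geq\exp(-O(\log^2\Lambda))|B_1|^3$. By Theorem~\ref{thm:BSG}, there is $V\subseteq B_1$ with
\[
|V|\geq n/K,\qquad|V+V|\leq K|V|,\qquad|S|\leq K|V|,
\]
where $K=\exp(C\log^2\Lambda)$ for an absolute constant $C\geq4$.

By \eqref{eq:Lambda}, we have $\log K\leq M^{1/29}$. We may thus apply Proposition~\ref{prop:smooth} with $\mu=\mu_V$, $\mu'=\mu_{-B}$, $h=1_S$, and $q=1$. Again by \eqref{eq:Lambda}, we have $w_1\ll w^2$, so the resulting measure satisfies $\nu(A+x)\ll\rho(w,n)$ for all $x$.

Choose $u$, $v$, and $b$ independently according to $\nu$, $\mu_V$, and $\mu_B$. Then $F(x)=\Prob(x-v+b\in S)$. Since $V\subseteq B_1$, we have $F(0)\geq1/2$, and so $F\geq1/4$ on the support of $\nu$ by \eqref{eq:period}. Therefore
\[
\E\,r(u-v+b)\geq\eta n/8.
\]
However, for every fixed $x$,
\[
\E\,r(u+x)=\sum_{a\in A}\nu(A-a-x)\ll\rho(w,n)\,n.
\]
It follows that $\eta\ll\rho(w,n)$, which is a contradiction when $C_1$ is large enough. \qed

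\section{Additive energy: Proof of Theorem~\ref{thm:energy}}\label{sec:energy}

Theorem~\ref{thm:popular} makes no use of the primes below $\log\log N$. When $A$ is dense, some of them matter, and we recover their contribution from the following local estimate. Estimates of this kind go back to \cite{RR} and \cite{RaRa}. We give a short proof by taking high moments, as in \cite{CH}.

\begin{lemma}\label{lem:local}
Let $\Omega$ be a sieve of dimension at most $\kappa$, let $y\geq2$, and put $W=\prod_{p\leq y}p$. Let $\cU\subseteq\Z_W$ be the set of classes that avoid $\Omega$ up to $y$. Suppose $m\geq2$ is an integer, and $\sigma$ is a probability measure on $\cU$ with $\|\sigma\|_\infty\leq e^m/|\cU|$. If $x,x',x''$ are chosen independently according to $\sigma$, then
\[
\Prob(x+x'-x''\in\cU)\ll\rho(1,y)/\rho(1,m).
\]
\end{lemma}
\begin{proof}
For $t\in\Z_W$, let $H(t)=\sigma(\cU-t)/\rho(1,y)$. We need to show that $\E H(x'-x'')\ll1/\rho(1,m)$. Let $x_1,\ldots,x_m$ be independent with distribution $\sigma$. By the Chinese remainder theorem,
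\[
\frac1W\sum_tH(t)^m=\E\prod_{p\leq y}\bigg(1-\frac{|\bigcup_i(\Omega_p-x_i)|}p\bigg)\bigg(1-\frac{|\Omega_p|}p\bigg)^{-m}.
\]
Put $v=\kappa m^3$. The primes $p\leq v$ contribute a factor of at most $\rho(1,v)^{-m}$. For $v<p\leq y$, let $c_p$ be the number of pairs $i<j$ with $x_i-x_j\in\Omega_p-\Omega_p$ modulo $p$. The union above has at least $m|\Omega_p|-\kappa c_p$ elements, so the factor at $p$ is at most $\exp(\kappa c_p/p+m\kappa^2/p^2)$. Thus
\[
\frac1W\sum_tH(t)^m\ll\rho(1,v)^{-m}\,\E\Phi,\qquad\text{where}\quad\Phi=\prod_{v<p\leq y}\exp(\kappa c_p/p).
\]

Write $\E_0$ for the expectation when the $x_i$ are instead uniform on $\cU$. In that case the $c_p$ are independent, and $\E_0c_p\leq\binom m2\kappa^2/(p-\kappa)\leq m^2\kappa^2/p$. Since $m\kappa c_p/p\leq1$ for $p>v$, we have
\[
\E_0\Phi^m\leq\prod_{p>v}\big(1+2m^3\kappa^3/p^2\big)\ll1.
\]
Hence $\E\Phi\leq(\E\Phi^m)^{1/m}\leq(e^{m^2}\E_0\Phi^m)^{1/m}\ll e^m$.

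Finally, $\Prob(x'-x''=t)\leq e^m\sigma(\cU-t)/|\cU|=e^mH(t)/W$. By H\"older's inequality,
\[
\E H(x'-x'')\leq\bigg(\frac{e^m}W\sum_tH(t)^m\bigg)^{1/(m-1)}\ll\rho(1,v)^{-m/(m-1)}.
\]
By Lemma~\ref{lem:rho}, we have $\rho(1,v)\gg\rho(1,m)\gg(\log2m)^{-\kappa}$, so the right-hand side is $O(1/\rho(1,m))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:energy}]
We may assume that $N$ is large in terms of $\kappa$, since $E(A)\leq n^3$. Apply Theorem~\ref{thm:popular} with $D=3\min\{\exp(M^{1/60}),(\log N)^\kappa\}$. Write $\eta=C_1\rho(w,n)$ and $h(t)=\min\{1,r_A(t)/(\eta n)\}$. Separating the exceptional differences, we get
\begin{equation}\label{eq:split}
E(A)\leq\eta n\sum_tr_A(t)h(t)+n^3/D.
\end{equation}
Since $N/n\leq1/(\beta\rho(1,n))\ll(\log N)^\kappa/\beta$, we also have
\begin{equation}\label{eq:w}
w\ll\log(16/\beta)+\log\log N.
\end{equation}
We consider two cases.

\textbf{Case 1: $\beta\leq1/\log N$.} By parts (1) and (3) of Lemma~\ref{lem:rho}, $1/D\ll\rho(w,n)$. As $h\leq1$, inequality~\eqref{eq:split} gives $E(A)\ll n^3\rho(w,n)$. By \eqref{eq:w}, $w\ll\log(16/\beta)$, and Lemma~\ref{lem:rho}(2) completes the proof in this case.

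\textbf{Case 2: $\beta>1/\log N$.} Now $n\gg N/(\log N)^{\kappa+1}$, so $D=3(\log N)^\kappa$ and $1/D\ll\rho(1,n)$. Let $y=\log\log N$, and let $W$ and $\cU$ be as in Lemma~\ref{lem:local}. Then $W\leq4^y\leq n^{1/4}$, and $w\ll y$ by \eqref{eq:w}.

Apply Proposition~\ref{prop:smooth} with $V$ an interval of length $N$ containing $A$, with the function $h$ above, and with
\[
\mu=\mu_A,\qquad\mu'=\mu_{-A},\qquad K=(\log N)^{\kappa+2},\qquad q=W.
\]
Its hypotheses hold because $1/n\leq K/N$, $\|h\|_1\leq2N$, and $M\gg\log N/\log\log N$. Here $w_1\ll y$. Let $f=\mu_A*\nu$ and $\tilde f(x)=f(-x)$. Then $f$ is a probability measure on an interval of length $9N$, and
\begin{equation}\label{eq:fsup}
\|f\|_\infty\ll\rho(y,n)/n.
\end{equation}
Since $\nu$ is supported on $W\Z$, the reduction $\sigma$ of $f$ modulo $W$ is supported on $\cU$. By \eqref{eq:fsup},
\[
\|\sigma\|_\infty\ll\frac{N\rho(y,n)}{nW}=\frac{N\rho(1,n)}{n|\cU|}\leq\frac1{\beta|\cU|}.
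\]
So Lemma~\ref{lem:local} applies with an integer $m\ll\log(16/\beta)$, and $m\leq n$ as $N$ is large. If $x,x',x''$ are independent with distribution $f$, then $\|f*\tilde f\|_2^2=\E f(x+x'-x'')$. The lemma and \eqref{eq:fsup} therefore give
\begin{equation}\label{eq:fenergy}
\|f*\tilde f\|_2^2\ll\frac{\rho(y,n)}n\cdot\frac{\rho(1,y)}{\rho(1,m)}=\frac{\rho(m,n)}n.
\end{equation}

It remains to transfer this bound to $A$. Since $h$ and $\nu$ are symmetric, \eqref{eq:period} and Cauchy--Schwarz give
\[
\frac1{n^2}\sum_tr_A(t)h(t)=F(0)\leq(F*\nu*\nu)(0)+\frac2{\log K}\leq\|f*\tilde f\|_2\|h\|_2+\frac2y.
\]
We have $\|h\|_2\leq E(A)^{1/2}/(\eta n)$. By Lemma~\ref{lem:rho}(1), we also have $\eta/y\ll\rho(1,n)(\log y)^\kappa/y\ll\rho(1,n)$. Substituting into \eqref{eq:split}, we obtain
\[
E(A)\leq n^2\|f*\tilde f\|_2\,E(A)^{1/2}+O(n^3\rho(1,n)).
\]
By \eqref{eq:fenergy}, it follows that $E(A)\ll n^3\rho(m,n)$. Since $m\ll\log(16/\beta)$, Lemma~\ref{lem:rho}(2) gives the required bound.
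\end{proof}

\section{Applications to the primes}\label{sec:primes}

Throughout this section we take $\Omega_p=\{0\}$ for all $p$, so that $\rho(u,v)\ll\log u/\log v$ for all $u,v\geq2$. Let $A$ be a set of $n$ primes. We may assume that $n\geq8$, since Theorems~\ref{thm:main} and~\ref{thm:pairs} are trivial otherwise. Let $A'=A\setminus[n]$ and $n'=|A'|$. Then $n'\geq n-\pi(n)\geq n/2$, and $A'$ avoids $\Omega$ up to $n'$.

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:order}]
The parameter $\beta$ attached to $A'$ in Theorem~\ref{thm:energy} satisfies $\beta\gg\alpha\log n/\log N$. Considering the cases $n\geq\sqrt N$ and $n<\sqrt N$ separately, we see that $\alpha\ll\log n/\log N$, and so $\beta\gg\alpha^2$. Thus
\[
E(A)\leq E(A')+4\pi(n)n^2\ll n^3\,\frac{\log\log(16/\alpha)}{\log n},
\]
which proves Theorem~\ref{thm:main}. If $n\geq N^\eps$, then $n\log n\gg\eps\alpha N$. This gives the lower bound in Corollary~\ref{cor:order}, and the upper bound is \eqref{eq:upper}.
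\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pairs}]
Let $M'=\log n'/\log\log N\geq M/2$, and apply Theorem~\ref{thm:popular} to $A'$ with $D=3\exp((M')^{1/60})$. Then $w\ll\log N$, so $\rho(w,n')\ll1/M$. Hence $r_{A'}(t)\ll n/M$ for all but at most $n'/D\leq n\exp(-\frac12M^{1/60})$ integers $t$. To finish, note that $r_A(t)\leq r_{A'}(t)+2\pi(n)$ and $\pi(n)\ll n/M$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:two}]
By Theorem~\ref{thm:pairs} and the lower bound on $|B|$,
\[
\sum_tr_A(t)r_B(t)\ll\frac{n|B|^2}M+n^2|B|\exp\big(-\tfrac12M^{1/60}\big)\ll\frac{n|B|^2}M.
\]
The left-hand side counts the solutions of $a+b=a'+b'$ with $a,a'\in A$ and $b,b'\in B$, so it is at least $n^2|B|^2/|A+B|$. This proves (1). Taking $B=A$ gives $M\ll K$, which is (2).
\end{proof}

\end{document}
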